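\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ul}{\underline{u}}

\title[Modified Gursky-Streets equation]{A short proof of existence for the modified Gursky-Streets equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Huang, Sui and Xie on the solvability, with uniform $C^{1,1}$ estimates, of the modified Gursky-Streets equation. Their two hypotheses are treated at once, the subsolution is explicit, and one barrier serves for all estimates of the spatial gradient and of the second derivatives. We also obtain uniqueness for the degenerate equation under either hypothesis.
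\end{abstract}

\subjclass[2010]{Primary 53C21; Secondary 35J60}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a smooth compact Riemannian manifold without boundary, let $N=M\times[0,1]$, and let $1\le k\le n$. We consider the equation
\begin{equation}\label{eq}
u_{tt}\,\sigma_k\big(W[u]\big)-\sigma_k^{ij}\big(W[u]\big)u_{ti}u_{tj}=\psi(x,t)\quad\text{on } N
\end{equation}
with the Dirichlet data
\begin{equation}\label{bc}
u(\cdot,0)=u_0,\qquad u(\cdot,1)=u_1,
\end{equation}
where
\[
W[u]=\nabla^2u+s\,du\otimes du+\Big(\gamma\Delta u-\frac r2|\nabla u|^2\Big)g+A .
\]
Here $r,s\in\mathbb R$ and $\gamma\ge0$ are constants, $A$ is a smooth symmetric tensor on $M$, and $\nabla$, $\Delta$ act in the variable $x\in M$. Symmetric tensors are identified with their matrices in an orthonormal frame. As usual, $\sigma_k(W)$ is the $k$th elementary symmetric function of the eigenvalues of $W$, $\sigma_k^{ij}=\partial\sigma_k/\partial W_{ij}$, and
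\[
\Gamma_k=\{W:\ \sigma_j(W)>0,\ j=1,\ldots,k\}.
\]
For $\psi>0$, a solution $u$ is called admissible if $W[u]\in\Gamma_k$ throughout $N$.

When $r=s=1$, $\gamma=0$ and $A$ is the Schouten tensor, \eqref{eq} with $\psi=0$ is the geodesic equation which Gursky and Streets \cite{GS} used to study uniqueness in the $\sigma_2$-Yamabe problem. For this tensor, uniform $C^{1,1}$ estimates are due to He \cite{He} when $k=2$, $n\ge4$, and to He, Xu and Zhang \cite{HXZ} when $2k\le n$. Chu \cite{Chu} proved such an estimate for $k=1$. The general tensor $W[u]$, which includes the negative Ricci tensor of a conformal metric up to a factor, was treated by Huang, Sui and Xie \cite{HSX}. Our purpose is to give a simpler proof of their main result, \cite[Theorem 1.1]{HSX}.

\begin{thm}\label{main}
Suppose that (i) $\gamma>0$, or (ii) $r>0$ and $2sk\le rn$. Let $\psi\in C^\infty(N)$ be positive, and let $u_0,u_1\in C^\infty(M)$ satisfy $W[u_0],W[u_1]\in\Gamma_k$. Then \eqref{eq}--\eqref{bc} has exactly one admissible solution $u\in C^\infty(N)$, and
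\begin{equation}\label{est}
\max_N\Big(|u|+|u_t|+|\nabla u|+u_{tt}+|\nabla^2u|+|\nabla u_t|\Big)\le C .
\end{equation}
The constant depends only on $(M,g)$, $A$, $k$, $r$, $s$, $\gamma$, upper bounds for $\|u_0\|_{C^3}$, $\|u_1\|_{C^3}$ and $\|\psi^{1/(k+1)}\|_{C^2}$, and a positive lower bound for $\sigma_k(W[u_0])$ and $\sigma_k(W[u_1])$. In particular it is independent of $\inf\psi$. In case (ii) it depends on $\gamma$ only through an upper bound, so that \eqref{est} is uniform as $\gamma\to0^+$.
\end{thm}

The constants in \cite{HXZ,HSX} involve derivatives of $\psi$ divided by $\psi$; see Remark \ref{rem} for a comparison. The assumptions $n\ge3$ and $A\in\Gamma_k$ of \cite{HSX} are not needed.

The proof in \cite{HSX} uses different test functions in different cases. It takes the concavity of the operator from \cite{HXZ}, where it is derived from the theory of hyperbolic and interlacing polynomials. For $\gamma>0$ it starts the continuity method by first solving a family of $\sigma_k$ equations on $M$. We avoid all three steps. Our starting point is that under either hypothesis there is a constant $m$ such that (ii) holds with $r$ replaced by $r+2m\gamma$. The proof then consists of three computations, \eqref{mean}, \eqref{key} and \eqref{second}, in each of which the same matrix $H$ appears. They give an explicit subsolution $\ul$, a barrier, and the second order estimate. The barrier yields the inequality
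\[
|\nabla(u-\ul)|\le Ct(1-t),
\]
which contains both the gradient estimate and the boundary estimate for $\nabla u_t$. The borderline case $2sk=rn$, for which \cite{HXZ,HSX} introduce the auxiliary quantity $\max|\nabla u_t|^2/u_{tt}$, needs no separate treatment.

Several ingredients come from earlier work. The rank one identity in Lemma \ref{cone}, and the use of $e^{-mu}$, $t(1-t)$ and $u_t^2$ in test functions, are found in \cite{GS,He,HXZ,HSX}. The bounds for $u$ and $u_t$ follow \cite{He,HXZ}. Exponential means of $u_0$ and $u_1$ are used in \cite[Section 6]{HSX} when $\gamma=0$, and the cone condition behind Lemma \ref{form} appears in \cite[Section 7]{HSX}. Making a barrier from a strict subsolution is a standard method, see Guan \cite{Guan}. Test functions similar to our second order one occur in Viaclovsky \cite{Via} and Chu \cite{Chu}. We prove concavity by a Schur complement. This device is used by Ross and Witt Nystr\"om \cite{RW} for product subequations, and by Jin \cite{Jin} for a complex analogue of the present operator. Our proof quotes only the basic properties of $\Gamma_k$ and the Evans-Krylov and Schauder theories.

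The same computations apply to the degenerate equation. With $R[u]$ and $\cS$ as defined in Section \ref{s2}, we call $u\in C^{1,1}(N)$ admissible if $R[u]\in\overline{\cS}$ almost everywhere. This is the form in which admissibility is used in \cite[Section 7]{HSX}.

\begin{thm}\label{deg}
Let $\gamma,r,s,u_0,u_1$ be as in Theorem \ref{main}. There is exactly one admissible $u\in C^{1,1}(N)$ which satisfies \eqref{bc} and solves \eqref{eq} with $\psi=0$ almost everywhere.
\end{thm}

This is \cite[Theorem 1.4]{HSX}, except that in case (i) uniqueness is proved there under the further conditions $r\ge0$ and $2sk\le rn$.

Section \ref{s2} contains the algebra, the bounds for $u$ and $u_t$, and the barrier. The gradient is estimated in Section \ref{s3} and the second derivatives in Sections \ref{s4} and \ref{s5}. Section \ref{s6} completes the proof of Theorem \ref{main} and the existence part of Theorem \ref{deg}. Section \ref{s7} treats uniqueness in the degenerate case.

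\section{Preliminary estimates}\label{s2}

We recall from \cite{Gar,CNS} that $\Gamma_k$ is an open convex cone, that it is the component of $\{\sigma_k>0\}$ containing the positive definite matrices, and that on $\Gamma_k$ the function $\sigma_k^{1/k}$ is concave and the matrix $(\sigma_k^{ij})$ is positive definite. In particular, adding a nonnegative matrix preserves $\Gamma_k$ and does not decrease $\sigma_k$.

Greek indices run from $0$ to $n$ and Latin indices from $1$ to $n$. We write vectors in $\mathbb R^{n+1}$ as $Y=(Y_0,Y')$ and symmetric matrices of size $n+1$ as
\[
R=\begin{pmatrix}R_{00}&p^T\\ p&R'\end{pmatrix}.
\]
Vectors and matrices of size $n$, such as $g$, are extended by zeros, while $I$ is the identity of size $n+1$. Set
\[
F(R)=R_{00}\,\sigma_k(R')-\sigma_k^{ij}(R')p_ip_j,\qquad
\cS=\{R:\ R'\in\Gamma_k,\ F(R)>0\},
\]
and on $\cS$ let $\Phi=F^{1/(k+1)}$ and $G^{\alpha\beta}=\partial\Phi/\partial R_{\alpha\beta}$. We write $G\cdot R=G^{\alpha\beta}R_{\alpha\beta}$ and $G(Y,Y)=G^{\alpha\beta}Y_\alpha Y_\beta$.

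\begin{lemma}\label{cone}
The set $\cS$ is an open convex cone containing the positive definite matrices, $\Phi$ is concave on $\cS$, and $F=0$ on $\partial\cS$. At every $R\in\cS$ the matrix $G$ is positive definite, and
\begin{equation}\label{tr}
R_{00}>0,\qquad |p|^2<R_{00}\tr R',
\end{equation}
\begin{equation}\label{gar}
G\cdot R=\Phi(R),\qquad G\cdot\tilde R\ge\Phi(\tilde R)\quad\text{for all }\tilde R\in\cS .
\end{equation}
In particular $\tr G\ge\Phi(I)\ge1$, and $G\cdot\tilde R\ge0$ for $\tilde R\in\overline{\cS}$.
\end{lemma}

\begin{proof}
For $R_{00}>0$ let $S=S(R)=R'-p\otimes p/R_{00}$. Since $p\otimes p$ has rank at most one, $\sigma_k(R'-\tau\,p\otimes p)$ is affine in $\tau$. Hence $F(R)=R_{00}\,\sigma_k(S)$. If $R\in\cS$, then $R_{00}>0$, and $\sigma_k$ is positive at both ends of the segment from $R'$ to $S$, hence along it. Thus $S\in\Gamma_k$. Conversely, $S\in\Gamma_k$ implies $R'\in\Gamma_k$. So
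\[
\cS=\{R:\ R_{00}>0,\ S(R)\in\Gamma_k\},
\]
and \eqref{tr} follows from $\tr S>0$.

For each $Y'$, the number $S(Y',Y')=\min_{Y_0}R(Y,Y)$ is a minimum of linear functions of $R$. Thus $S(R)$ is concave in the matrix order. It follows that $\cS$ is convex and that $\sigma_k^{1/k}(S(R))$ is concave on $\cS$. Then $\Phi$ is concave, being a weighted geometric mean of this function and $R_{00}$. Concavity and homogeneity give \eqref{gar}. Differentiating in the direction $Y\otimes Y\ne0$, we get
\[
G(Y,Y)=\frac{\Phi}{k+1}\bigg(\frac{Y_0^2}{R_{00}}+\frac{\sigma_k^{ij}(S)Z_iZ_j}{\sigma_k(S)}\bigg)>0,
\qquad Z=Y'-\frac{Y_0}{R_{00}}\,p .
\]
Finally, if $R\in\overline{\cS}$ and $F(R)>0$, then $R_{00}\,\sigma_k(R')\ge F(R)>0$. So $R'\in\Gamma_k$ and $R\in\cS$.
\end{proof}

We give $N$ the product metric, with connection $D$, and let the index $0$ stand for $t$. Put
\[
R[u]=D^2u+\gamma\Delta u\,g-Q(\nabla u)+A,\qquad Q(X)=\frac r2|X|^2g-s\,X\otimes X .
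\]
The blocks of $R[u]$ are $u_{tt}$, $\nabla u_t$ and $W[u]$. So $u$ is an admissible solution of \eqref{eq} exactly when
\begin{equation}\label{eqf}
R[u]\in\cS,\qquad \Phi(R[u])=f:=\psi^{1/(k+1)} .
\end{equation}
Until the end of Section \ref{s5}, $u$ is a smooth solution of \eqref{eqf} and \eqref{bc}, $G$ is evaluated at $R[u]$, and $\cT=\sum_{i\ge1}G^{ii}\le\tr G$. Positive constants $c$, $C$, $C_1,\ldots$ depend only on the data listed in Theorem \ref{main}. The linearization of \eqref{eqf} is
\begin{gather*}
L\varphi=a^{\alpha\beta}\varphi_{\alpha\beta}+b^i\varphi_i,\\
a=G+\gamma\cT g,\qquad b^i=2sG^{ij}u_j-r\cT u_i .
\end{gather*}
It is elliptic, and $L(t^2)=2G^{00}>0$. Hence the weak maximum principle holds on $N$.

We now use the hypotheses (i) and (ii), for the only time. Fix $m\ge1+2|s|$ such that
\begin{equation}\label{rho}
\rho:=r+2m\gamma>0,\qquad 2sk\le\rho n .
\end{equation}
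In case (i) any large $m$ will do. In case (ii) we take $m=1+2|s|$; this is independent of $\gamma$ and gives $\rho\ge r$. Define
\begin{align*}
H(Y)&=m\,Y\otimes Y+\frac\rho2|Y'|^2g-s\,Y'\otimes Y',\\
B(Y)&=G\cdot H(Y)=m\,a(Y,Y)+G\cdot Q(Y').
\end{align*}

\begin{lemma}\label{form}
For every $Y$ we have $H(Y)\in\overline{\cS}$, and
\begin{equation}\label{B}
B(Y)\ge0,\qquad B(Y)\ge\frac\rho2|Y'|^2\,\cT-mY_0^2\,G^{00}.
\end{equation}
\end{lemma}

\begin{proof}
For a unit vector $X\in\mathbb R^n$ and $j\le k$, \eqref{rho} gives
\[
\sigma_j(\rho g-2sX\otimes X)=\binom nj\rho^{j-1}\Big(\rho-\frac{2sj}{n}\Big)\ge0,
\]
with strict inequality if $\rho$ is increased. Hence $H(Y)-mY\otimes Y+\epsilon I\in\cS$ for all $\epsilon>0$. Therefore $H(Y)\in\overline{\cS}$ and $B(Y)\ge0$. The second inequality follows from $m\ge2|s|$ and $G(Y',Y')\le2G(Y,Y)+2Y_0^2G^{00}$.
\end{proof}

\subsection{$C^0$ estimate}
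For functions $\varphi_0,\varphi_1$ on $N$ and a constant $\epsilon\in[0,1]$, let
\[
\varphi=\frac1m\ln\big((1-\epsilon)e^{m\varphi_0}+\epsilon e^{m\varphi_1}\big),\qquad
\theta=\epsilon e^{m(\varphi_1-\varphi)}\in[0,1],
\]
and $Y=D(\varphi_1-\varphi_0)$. Then $D\varphi=(1-\theta)D\varphi_0+\theta D\varphi_1$ and $D\theta=m\theta(1-\theta)Y$. Since $Q$ is quadratic,
\[
Q(\nabla\varphi)=(1-\theta)Q(\nabla\varphi_0)+\theta Q(\nabla\varphi_1)-\theta(1-\theta)Q(Y').
\]
Consequently
\begin{equation}\label{mean}
R[\varphi]=(1-\theta)R[\varphi_0]+\theta R[\varphi_1]+\theta(1-\theta)H(Y).
\end{equation}

\begin{lemma}\label{sub}
There are $\delta\ge c$ and $\ul\in C^\infty(N)$, satisfying \eqref{bc} and $\|\ul\|_{C^3}\le C$, such that
\[
R[\ul]-\delta I\in\cS,\qquad \Phi(R[\ul]-\delta I)\ge f .
\]
\end{lemma}

\begin{proof}
Choose $\delta\ge c$ so that $W[u_0]-\delta g$ and $W[u_1]-\delta g$ lie in $\Gamma_k$ with $\sigma_k\ge c$. Let
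\[
v=\frac1m\ln\big((1-t)e^{mu_0}+te^{mu_1}\big),\qquad \ul=v-\kappa\,t(1-t).
\]
For each fixed $t$, apply \eqref{mean} to $u_0,u_1$ with $\epsilon=t$. The spatial block of $H$ is nonnegative because $m\ge s$ and $\rho>0$. So $W[v]\ge(1-\theta)W[u_0]+\theta W[u_1]$. Thus $V=W[v]-\delta g$ lies in $\Gamma_k$ with $\sigma_k(V)\ge c$, and
\[
F(R[\ul]-\delta I)=(v_{tt}+2\kappa-\delta)\,\sigma_k(V)-\sigma_k^{ij}(V)v_{ti}v_{tj}\ge\sup\psi
\]
for a large constant $\kappa\le C$.
\end{proof}

\begin{prop}\label{comp}
Let $\varphi\in C^\infty(N)$ satisfy \eqref{bc}, $R[\varphi]\in\cS$ and $\Phi(R[\varphi])\ge f$. Then $\varphi\le u$.
\end{prop}

\begin{proof}
Let $w=u-\varphi$. Expanding $R[u-w]$ and pairing with $G$ gives
\[
G\cdot R[\varphi]=f-Lw-G\cdot Q(\nabla w).
\]
Since $L(e^{-mw})=me^{-mw}\big(m\,a(Dw,Dw)-Lw\big)$, we obtain
\begin{equation}\label{key}
L(e^{-mw})=me^{-mw}\big(G\cdot R[\varphi]-f+B(Dw)\big).
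\end{equation}
The right side is nonnegative by \eqref{gar} and \eqref{B}. Hence $e^{-mw}\le1$ on $N$.
\end{proof}

From now on $w=u-\ul$. By Proposition \ref{comp} and $u_{tt}>0$, we have $\ul\le u\le(1-t)u_0+tu_1$. The two outer functions agree on $\partial N$, so
\begin{equation}\label{c0}
0\le w\le Ct(1-t).
\end{equation}

\subsection{Estimate for $u_t$ and the barrier}
By \eqref{c0}, $|w_t|\le C$ on $\partial N$. As $u_t$ is increasing in $t$, we conclude that
\begin{equation}\label{ut}
|u|+|u_t|+|w_t|\le C\quad\text{on }N .
\end{equation}

\begin{prop}\label{barrier}
There is a function $h\in C^\infty(N)$ such that
\[
0\le h\le Ct(1-t),\qquad Lh\le-\tr G-|\nabla w|^2\,\cT .
\]
\end{prop}

\begin{proof}
Lemma \ref{sub} and \eqref{gar} give $G\cdot R[\ul]-f\ge\delta\tr G$. Insert this and the second inequality of \eqref{B} in \eqref{key}. By \eqref{c0} and \eqref{ut},
\[
L(e^{-mw})\ge c\big(\tr G+|\nabla w|^2\,\cT\big)-CG^{00}.
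\]
With these values of $c$ and $C$, take $h=c^{-1}\big(1-e^{-mw}+Ct(1-t)\big)$.
\end{proof}

\section{Gradient estimate}\label{s3}

Below, $e$ denotes a unit vector tangent to $M$, and $\xi$ denotes either $e$ or $\partial_t$. When computing at an interior point $z$, we extend $\xi$ by parallel transport along the geodesics of $N$ issuing from $z$. Then $e$ remains a unit vector tangent to $M$, and $D\xi$ and the symmetric part of $D^2\xi$ vanish at $z$. So at $z$ we may apply $L$ to $u_\xi=Du(\xi)$ and $u_{\xi\xi}=D^2u(\xi,\xi)$ by differentiating the tensors $Du$ and $D^2u$ covariantly.

Differentiating \eqref{eqf} once gives
\[
a^{\alpha\beta}u_{\alpha\beta\xi}+b^iu_{i\xi}+G^{ij}A_{ij\xi}=f_\xi .
\]
The operator $\partial_t$ commutes with $\nabla$, and $|u_{eij}-u_{ije}|\le C|\nabla u|$ by the Ricci identity. Since $|a^{ij}|\le C\cT$, it follows that
\begin{equation}\label{first}
Lu_t=f_t,\qquad |Lu_e-f_e|\le C(1+|\nabla u|)\,\cT .
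\end{equation}

\begin{thm}\label{grad}
We have $|\nabla w|\le Ct(1-t)$ on $N$. In particular $|\nabla u|\le C$.
\end{thm}

\begin{proof}
Since $|b|\le C|\nabla u|\cT$, we have $|L\ul_e|\le C(\tr G+|\nabla u|\cT)$. Also $|f_e|\le C\tr G$ and $|\nabla u|\le C+|\nabla w|^2$. Hence \eqref{first} gives
\[
Lw_e\ge-C_1\big(\tr G+|\nabla w|^2\,\cT\big).
\]
By Proposition \ref{barrier}, $L(w_e-2C_1h)>0$. So the maximum of $w_e-2C_1h$ over all points and all $e$ is attained on $\partial N$, where this function is zero. Thus $|\nabla w|\le2C_1h$.
\end{proof}

\section{Second order boundary estimate}\label{s4}

\begin{thm}\label{bdry}
On $\partial N$ we have $u_{tt}+|\nabla u_t|+|\nabla^2u|\le C$.
\end{thm}

\begin{proof}
The bound for $\nabla^2u$ is given by \eqref{bc}. Dividing the inequality of Theorem \ref{grad} by $t(1-t)$ and letting $t\to0$ or $t\to1$ bounds $\nabla w_t$, hence $\nabla u_t$. Equation \eqref{eq} now bounds $u_{tt}$, because $\sigma_k(W[u])\ge c$ on $\partial N$.
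\end{proof}

\section{Global second order estimate}\label{s5}

\begin{lemma}
At every interior point,
\begin{equation}\label{second}
L\big(u_{\xi\xi}+mu_\xi^2\big)\ge f_{\xi\xi}+2B(Du_\xi)-C\tr G-E_\xi,
\end{equation}
where $E_\xi=0$ for $\xi=\partial_t$, and $E_\xi=C\big(|\nabla^2u|+|\nabla u_t|^2\big)\cT$ for $\xi=e$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eqf} twice and using the concavity of $\Phi$, we get
\[
a^{\alpha\beta}u_{\alpha\beta\xi\xi}+b^iu_{i\xi\xi}+G^{ij}A_{ij\xi\xi}\ge f_{\xi\xi}+2G\cdot Q(\nabla u_\xi).
\]
For $\xi=\partial_t$ the left side is $Lu_{tt}$. For $\xi=e$ we have $u_{eett}=u_{ttee}$, and the Ricci identities and Theorem \ref{grad} give
\begin{gather*}
|u_{eei}-u_{iee}|\le C,\qquad |u_{eeij}-u_{ijee}|\le C(1+|\nabla^2u|),\\
|u_{eeti}-u_{tiee}|\le C|\nabla u_t| .
\end{gather*}
The coefficients of the first two differences are bounded by $C\cT$. The third is multiplied by $2G^{0i}$, and $2|G^{0i}|\,|\nabla u_t|\le G^{00}+|\nabla u_t|^2\cT$ since $G>0$. In both cases, therefore,
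\[
Lu_{\xi\xi}\ge f_{\xi\xi}+2G\cdot Q(\nabla u_\xi)-C\tr G-E_\xi .
\]
By \eqref{first} and the bounds for $u_t$ and $\nabla u$, we also have
\[
L(u_\xi^2)=2u_\xi Lu_\xi+2a(Du_\xi,Du_\xi)\ge2a(Du_\xi,Du_\xi)-C\tr G .
\]
Adding $m$ times this inequality to the previous one proves \eqref{second}.
\end{proof}

\begin{thm}\label{utt}
We have $u_{tt}\le C$ on $N$.
\end{thm}

\begin{proof}
Since $B\ge0$ and $\tr G\ge1$, \eqref{second} gives $L(u_{tt}+mu_t^2)\ge-C\tr G$. Thus $L(u_{tt}+mu_t^2-Ch)\ge0$, and the claim follows from Theorem \ref{bdry}.
\end{proof}

\begin{thm}\label{hess}
We have $|\nabla^2u|+|\nabla u_t|\le C$ on $N$.
\end{thm}

\begin{proof}
By \eqref{tr} and Theorem \ref{utt}, $|\nabla u_t|^2\le C\tr W[u]$. Together with Theorem \ref{grad}, this gives
\begin{equation}\label{lap}
\Delta u\ge-C,\qquad |\nabla u_t|^2\le C(1+|\nabla^2u|).
\end{equation}
So it suffices to bound $\nabla^2u$ from above. Let $K$ be a constant to be chosen, and let $u_{ee}+mu_e^2-Kh$ attain its maximum over all points and all $e$ at $(z,e)$. Write $\lambda$ for the value of $u_{ee}+mu_e^2$ there. As $0\le h\le C$, we need only bound $\lambda$. If $z\in\partial N$, Theorem \ref{bdry} does this.

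Suppose that $z$ is interior and $\lambda$ is large. At $z$ we have $\nabla^2u\le\lambda g$, so \eqref{lap} gives
\[
|\nabla^2u|+|\nabla u_t|^2\le C\lambda,\qquad\text{while}\qquad |\nabla u_e|\ge u_{ee}\ge\lambda/2 .
\]
Hence \eqref{second} and \eqref{B} become
\begin{align*}
L(u_{ee}+mu_e^2)&\ge2B(Du_e)-C_2\big(\tr G+\lambda\cT\big),\\
B(Du_e)&\ge\frac\rho8\lambda^2\,\cT-C_3\lambda\,G^{00}.
\end{align*}
We may assume that $\mu=4C_2/(\rho\lambda)\le1$. Because $B\ge0$,
\[
2B(Du_e)\ge2\mu B(Du_e)\ge C_2\lambda\cT-\frac{8C_2C_3}{\rho}\,G^{00}.
\]
Therefore $L(u_{ee}+mu_e^2)\ge-C_4\tr G$ at $z$. Neither $C_4$ nor the required size of $\lambda$ depends on $K$. With $K=2C_4$ we get $L(u_{ee}+mu_e^2-Kh)>0$ at an interior maximum, a contradiction. So $\lambda\le C$.
\end{proof}

This completes the proof of \eqref{est}. The parameter $\gamma$ entered the constants only through upper bounds for $\gamma$, $m$ and $1/\rho$. In case (ii), $m=1+2|s|$ and $1/\rho\le1/r$, which gives the stated uniformity as $\gamma\to0^+$.

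\begin{rem}\label{rem}
Of $\psi$ we have used only upper bounds for $f$ and $|Df|$ and lower bounds for $f_{tt}$ and $\nabla^2f$. These follow from upper bounds for $\psi$ and $|D\ln\psi|$ and lower bounds for $(\ln\psi)_{tt}$ and $\nabla^2\ln\psi$. For $k\ge2$ one may replace $\nabla^2$ by $\Delta$ here, as in \cite{HSX}. Indeed, sum \eqref{second} and \eqref{B} over an orthonormal frame of $M$, and repeat the last proof with $\lambda=\Delta u+m|\nabla u|^2$, using $|W|\le\tr W$ on $\Gamma_2$ and $|\nabla^2u|^2\ge(\Delta u)^2/n$.
\end{rem}

\section{Existence}\label{s6}

We use the Evans-Krylov theorem up to the boundary (\cite{Evans,Krylov}; see \cite[Theorem 17.26]{GT}) in the following form. For a smooth equation which is concave in $D^2u$ and uniformly elliptic along the solution, with smooth Dirichlet data, a bound for a smooth solution in $C^2(N)$ implies a bound in $C^{2,\alpha}(N)$ for some $\alpha\in(0,1)$.

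\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Uniqueness follows from Proposition \ref{comp}, applied to two solutions in both orders. For existence, consider for $\tau\in[0,1]$ the problem
\[
R[u]\in\cS,\qquad \Phi(R[u])=f_\tau:=(1-\tau)\Phi(R[\ul])+\tau f,
\]
with boundary values \eqref{bc}. At $\tau=0$ it is solved by $\ul$.

The set of $\tau$ for which there is a smooth solution is open. Indeed, $L$ is elliptic and has no zeroth order term, so its Dirichlet problem is uniquely solvable in $C^{2,\alpha}(N)$. The implicit function theorem and Schauder regularity then apply.

To see that this set is closed, note that the $f_\tau$ are bounded in $C^2$ and have a common positive lower bound. By \eqref{est}, the solutions are bounded in $C^2(N)$. Since $F=0$ on $\partial\cS$, the matrices $R[u]$ remain in a compact subset of $\cS$, so the equations are uniformly elliptic. They are concave in $D^2u$, because $R[u]$ is affine in $D^2u$. The Evans-Krylov theorem and the Schauder estimates now bound all derivatives of $u$ uniformly in $\tau$. Hence there is a solution at $\tau=1$.
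\hfill\qedsymbol

\medskip
\noindent{\bf Proof of existence in Theorem \ref{deg}.}
Let $u^\epsilon$ be the solution for $\psi=\epsilon\in(0,1]$. By \eqref{est}, along a sequence $\epsilon\to0$ it converges in $C^1$ to some $u\in C^{1,1}(N)$, and $R[u^\epsilon]\to R[u]$ weakly in $L^2$. As $\overline{\cS}$ is closed and convex, $R[u]\in\overline{\cS}$ almost everywhere.

Suppose that $R[u](z)\in\cS$ at an interior point $z$ where $u$ is twice differentiable. Then there is a smooth $\varphi$ with $R[\varphi](z)\in\cS$ such that $u-\varphi$ has a strict local minimum at $z$. At local minimum points $z_\epsilon\to z$ of $u^\epsilon-\varphi$ we have $R[u^\epsilon]\ge R[\varphi]$. So $\epsilon\ge F(R[\varphi](z_\epsilon))$, which is false for small $\epsilon$. Hence $R[u]\in\partial\cS$, and $F(R[u])=0$, almost everywhere.
\hfill\qedsymbol

\section{Uniqueness}\label{s7}

We need the following consequence of Jensen's lemma \cite[Lemma A.3]{CIL}. If a $C^{1,1}$ function $v$ has an interior maximum at $z$, then any set of full measure contains points $z_j\to z$ of twice differentiability with $Dv(z_j)\to0$ and $D^2v(z_j)\le o(1)I$.

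\medskip
\noindent{\bf Proof of uniqueness in Theorem \ref{deg}.}
Let $u$ and $\tilde u$ be two solutions, so that $R[u],R[\tilde u]\in\partial\cS$ almost everywhere. Take $\ul$ and $\delta$ from Lemma \ref{sub} with $\psi=1$. For $\epsilon\in(0,1)$ let
\[
\varphi=\frac1m\ln\big((1-\epsilon)e^{m\tilde u}+\epsilon e^{m\ul}\big).
\]
By \eqref{mean} and Lemma \ref{form}, $R[\varphi]-\theta_0\delta I\in\overline{\cS}$ almost everywhere, where $\theta_0=\min_N\theta>0$. Also $\varphi=u$ on $\partial N$. If $\varphi-u$ had a positive maximum, then $R[u]\ge R[\varphi]-o(1)I$ at points $z_j$ as above. This would put $R[u](z_j)$ in the open cone $\cS$ for large $j$, a contradiction. So $\varphi\le u$, and letting $\epsilon\to0$ gives $\tilde u\le u$. By symmetry, $\tilde u=u$.
\hfill\qedsymbol

\end{document}
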